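\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\trans}{\mathsf T}
\newcommand{\ii}{\mathrm i}

\title{The maximum spectral radius of nonregular graphs\\
of odd maximum degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
Write $\rho(n,d)$ for the largest spectral radius of a connected nonregular
graph with $n$ vertices and maximum degree $d$. Fan, Kang and Chen recently
settled two conjectures of Liu for every fixed odd $d\ge3$. They showed that:
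\begin{enumerate}
\setlength{\itemsep}{2pt}
\item $\displaystyle \rho(n,d)=d-\frac{(d-1)\pi^2}{4n^2}
      +\frac{(d-1)^2\pi^2}{4n^3}+O_d(n^{-4})$.
\item For large $n$, a graph attaining $\rho(n,d)$ has exactly one vertex of
      degree less than $d$. That degree is $d-1$ if $n$ is odd and $1$ if
      $n$ is even.
\end{enumerate}
We give a short, self-contained proof of both statements. Summing the
eigenvalue equation over the level sets of the Perron vector produces a
sequence of points in the plane. These points must turn through almost a right
angle, and a count of paths of length at most two limits how fast they can
turn. Both statements follow from the resulting inequality and one test vector.
\end{abstract}

\section{Introduction}\label{sec:intro}
Graphs in this paper are finite and simple, apart from one auxiliary multigraph
defined in Section~\ref{sec:cuts}. We write $A(G)$ for the adjacency matrix of
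a graph $G$, $\lambda_1(G)$ for its largest eigenvalue (the \emph{spectral
radius}), $d_G(v)$ for the degree of a vertex $v$, and $K_m$ for the complete
graph of order $m$. A connected graph of maximum degree $d$ has
$\lambda_1(G)=d$ if it is regular and $\lambda_1(G)<d$ otherwise. We are
concerned with the following question.
\begin{quote}
\textbf{Problem.} How close to $d$ can the spectral radius of a connected
nonregular graph with $n$ vertices and maximum degree $d$ be, and what are the
degrees of the graphs that come closest?
\end{quote}

Let $\mathcal G(n,d)$ be the set of these graphs, and let $\rho(n,d)$ be the
largest value of $\lambda_1$ on $\mathcal G(n,d)$. The graphs attaining it are
called \emph{extremal}. Constants implied by $O_d(\cdot)$ depend on $d$ alone.

\subsection{Background}
Lower bounds on $d-\rho(n,d)$ go back to Stevanovi\'c~\cite{Stevanovic}, with
improvements by Cioab\u{a}, Gregory and Nikiforov~\cite{CGN} and
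Cioab\u{a}~\cite{Cioaba}, among others. Liu, Shen and Wang~\cite{LSW} showed
that this gap has order $n^{-2}$ for fixed $d$. Liu~\cite{Liu} found the
extremal graphs for $d=3,4$ and made two conjectures for general $d$. For odd
$d$ they read as follows.

\begin{conjecture}[Liu~\cite{Liu}]\label{conj:asymptotic}
If $d\ge3$ is odd, then $n^2(d-\rho(n,d))\to(d-1)\pi^2/4$ as $n\to\infty$.
\end{conjecture}

\begin{conjecture}[Liu~\cite{Liu}]\label{conj:degrees}
If $d\ge3$ is odd and $n$ is large in terms of $d$, then the extremal graphs
have degree sequence $(d,\ldots,d,d-1)$ when $n$ is odd and $(d,\ldots,d,1)$
when $n$ is even.
\end{conjecture}

Conjecture~\ref{conj:asymptotic} now has several proofs. Huang and
Yang~\cite{HY} proved it using effective resistance. Zhu~\cite{Zhu} deduced it,
together with its analogue for even $d$, from a sharp bound on the algebraic
connectivity of regular graphs. Cha and Shan~\cite{CS} also treated both
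parities, with an error term $O_d(n^{-5/2})$, building on results of Abdi and
Ghorbani~\cite{AGI,AGII}. Fan, Kang and Chen~\cite{FKC} proved both conjectures
and determined the term of order $n^{-3}$. To our knowledge, theirs is the only
earlier proof of that term or of Conjecture~\ref{conj:degrees} for general
odd~$d$.

\subsection{Main results}
We give a new proof of the two main theorems of~\cite{FKC}.

\begin{theorem}[Fan, Kang and Chen~\cite{FKC}]\label{thm:asymptotic}
Fix an odd integer $d\ge3$. As $n\to\infty$,
\[
 \rho(n,d)=d-\frac{(d-1)\pi^2}{4\left(n+\frac{d-1}{2}\right)^2}+O_d(n^{-4})
 =d-\frac{(d-1)\pi^2}{4n^2}+\frac{(d-1)^2\pi^2}{4n^3}+O_d(n^{-4}).
\]
\end{theorem}

\begin{theorem}[Fan, Kang and Chen~\cite{FKC}]\label{thm:degrees}
For each odd integer $d\ge3$ there is an $n_0(d)$ with the following property.
If $n\ge n_0(d)$ and $G\in\mathcal G(n,d)$ is extremal, then the degree
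sequence of $G$ is $(d,\ldots,d,d-1)$ for odd $n$ and $(d,\ldots,d,1)$ for
even $n$.
\end{theorem}

The proof in~\cite{FKC} is variational. It minimizes energy on contracted
networks and classifies the cases of equality, replaces the Perron vector by an
interpolant, corrects for the resulting change of norm, and solves two weighted
eigenvalue problems on a path. None of these steps is needed here. Our lower
bound on $d-\lambda_1(G)$ uses only linear inequalities between the entries of
the Perron vector. The only facts we quote from spectral theory are the
Perron--Frobenius theorem and the Rayleigh principle.

Several ingredients come from earlier work. The multigraph $G^+$ below appears
in~\cite{FKC,HY,CS}. Ordering the vertices by an eigenvector and starting a
block at each small cut is the approach of~\cite{FKC,Zhu}; see also~\cite{AGI}.
Our quantity $1/q+2/(d-q)$ is the reciprocal of a conductance bound obtained
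differently in the proof of~\cite[Lemma~2.2]{FKC}. The graphs $G_n$ are the
version of Liu's construction~\cite{Liu} given in~\cite{FKC}, and the closing
parity argument is that of~\cite[Lemma~4.2]{FKC}. A sine test vector with
vertices spaced by resistance is used in~\cite{CS}. Summing an equation over
level sets is classical (see, for example,~\cite{Talenti}), as is the phase
angle, which is due to Pr\"ufer~\cite{Prufer}. Our contribution is the linear
estimate of Lemma~\ref{lem:step} and its conversion into a bound on a phase in
Lemma~\ref{lem:phase}.

Section~\ref{sec:cuts} bounds the growth of the Perron vector in terms of its
flux through a cut. Section~\ref{sec:phase} turns this into a lower bound on
$d-\lambda_1(G)$. Section~\ref{sec:finish} supplies the matching upper bound
and deduces both theorems.

\section{Flux through the ordered cuts}\label{sec:cuts}
From now on $d\ge3$ is a fixed odd integer, $K:=d-1$, and $m:=d+1$. Let
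$G\in\mathcal G(n,d)$, and put $\mu:=d-\lambda_1(G)>0$. Take a positive
eigenvector $x$ for $\lambda_1(G)$, and number the vertices $v_1,\ldots,v_n$ so
that their entries satisfy $x_1\le\cdots\le x_n$.

Form a multigraph $G^+$ by adding a vertex $v_0$, with $x_0:=0$, and joining it
to each $v\in V(G)$ by $d-d_G(v)$ parallel edges. Every vertex of $G$ has
degree $d$ in $G^+$, so the eigenvalue equation becomes
\begin{equation}\label{eq:eigen}
 \sum_{k:\ v_jv_k\in E(G^+)}(x_j-x_k)=\mu x_j\qquad(1\le j\le n).
\end{equation}
Here and below, parallel edges are counted separately.

For $0\le a\le n$, let $\partial S_a$ be the set of edges of $G^+$ with exactly
one end in $S_a:=\{v_0,\ldots,v_a\}$, and put $q_a:=|\partial S_a|$. Since
$G^+$ is connected, $q_a\ge1$ for $a<n$. Call $|x_j-x_k|$ the \emph{drop} of an
edge $v_jv_k$, and let the \emph{flux} $F_a$ be the total drop of the edges in
$\partial S_a$. When we sum~\eqref{eq:eigen} over $j>a$, the edges with both
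ends outside $S_a$ cancel, leaving
\begin{equation}\label{eq:flux}
 F_a=\mu\sum_{j>a}x_j .
\end{equation}
In particular $F_0>F_1>\cdots>F_n=0$, and
\begin{equation}\label{eq:decay}
 F_a-F_{a+k}\ge k\mu x_a\qquad(0\le k\le n-a).
\end{equation}
We scale $x$ so that $F_0=1$.

We shall move from the index $a$ to the index $a+\ell(q_a)$, where for each
integer $q\ge1$
\[
 \bigl(\ell(q),r(q)\bigr):=
 \begin{cases}
  \left(1,\ \dfrac1q\right),& q\ge K,\\[9pt]
  \left(m,\ \dfrac1q+\dfrac2{d-q}\right),& 1\le q\le d-2.
 \end{cases}
\]
There is a constant $\gamma=\gamma(d)>0$ such that
\begin{equation}\label{eq:gap}
 Kr(q)=\ell(q)\quad\text{if }q\in\{1,K\},\qquad
 Kr(q)\le\ell(q)-\gamma\quad\text{otherwise}.
\end{equation}
Indeed, $Kr(1)=m$, $Kr(K)=1$, and $Kr(q)\le 1-1/d$ for $q>K$. If $d=3$, there
are no other cases. If $d\ge5$, then $1/q+2/(d-q)$ is convex on $[1,d-2]$ and
$r(d-2)=1+1/(d-2)<1+2/K=r(1)$. Hence $Kr(q)<m$ for each of the finitely many
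$q$ with $2\le q\le d-2$.

The next lemma contains all the graph theory needed for the lower bound.

\begin{lemma}\label{lem:step}
Let $0\le a<n$, and put $\ell:=\ell(q_a)$, $r:=r(q_a)$, and $b:=a+\ell$. Then
$b\le n$, and
\begin{align}
 x_b-x_a&\le rF_a,\label{eq:rise}\\
 x_b-x_a&\le\frac{\ell}{K}F_a-\frac{\ell(\ell-K)}{2K}\,\mu x_a,
   \label{eq:rise2}\\
 \sum_{j=a+1}^{b}(x_j-x_a)&\le\frac{\ell(\ell+K)}{2K}F_a.\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Write $q:=q_a$. Each edge of $\partial S_a$ has drop at least $x_{a+1}-x_a$, so
\begin{equation}\label{eq:first}
 x_{a+1}-x_a\le F_a/q .
\end{equation}
If $q\ge K$, then $\ell=1<K$, and all three inequalities follow
from~\eqref{eq:first}.

Suppose that $q\le d-2$, so that $\ell=m$, $\ell-K=2$, and $\ell+K=2d$. Put
$p:=d-q$ and $U:=\{v_j:a<j\le\min(a+d,n)\}$. The set $U$ has at most $d$
vertices and induces a simple graph, so each of its vertices is incident with
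an edge of $G^+$ leaving $U$.

Consider the $d$ edges at $v_{a+1}$. Whenever one of them ends at a vertex
$u\in U$, continue it along an edge from $u$ that leaves $U$. These vertices
$u$ are distinct, so we obtain $d$ edge-disjoint paths of length one or two
from $v_{a+1}$ to the complement of $U$. A path that ends in $S_a$ uses an edge
of $\partial S_a$, so at most $q$ of the paths end there. We may therefore
choose $p\ge2$ of them that end at vertices $v_j$ with $j\ge a+d+1=b$. In
particular, $b\le n$.

The first edges of the chosen paths lie in $\partial S_{a+1}$, and their second
edges, where present, lie in $\partial S_{a+d}$. Adding the drops along these
paths and using~\eqref{eq:decay}, we get
\begin{equation}\label{eq:paths}
 p\,(x_b-x_{a+1})\le F_{a+1}+F_{a+d}\le2F_a-m\mu x_a .
\end{equation}
With~\eqref{eq:first}, this gives $x_b-x_a\le rF_a-(m/p)\mu x_a$. Now
\eqref{eq:rise} is immediate, and \eqref{eq:rise2} follows from $r\le m/K$ and
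$p\le K$.

The first edges of the chosen paths also join $v_{a+1}$ to $p$ distinct
vertices of larger index. Hence
\[
 \sum_{j=a+2}^{a+p+1}(x_j-x_{a+1})\le F_{a+1}\le F_a .
\]
For each of the $q$ indices $j$ with $a+p+1<j\le b$, we have
$x_j-x_{a+1}\le2F_a/p$ by~\eqref{eq:paths}. Adding $m$ times~\eqref{eq:first}
to these bounds yields
\[
 \sum_{j=a+1}^{b}(x_j-x_a)
 \le\left(\frac mq+1+\frac{2q}p\right)F_a
 =\left(dr+\frac1q-1\right)F_a
 \le\frac{dm}{K}F_a ,
\]
which is~\eqref{eq:mass}.
\end{proof}

\section{A lower bound on \texorpdfstring{$d-\lambda_1(G)$}{d - lambda1(G)}}
\label{sec:phase}
We keep the notation of Section~\ref{sec:cuts} and define $\theta>0$ by
$\mu=K\theta^2$. For $0\le a\le n$, put
\[
 Y_a:=K\theta\left(x_a+\frac{F_a}2\right),\qquad
 z_a:=F_a+\ii Y_a\in\mathbb C,\qquad \varphi_a:=\arg z_a .
\]
Since $Y_a>0$ and $F_a\ge0$, we have $0<\varphi_a\le\pi/2$. Moreover
$\varphi_n=\pi/2$, because $F_n=0$.

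The model for this definition is the system $Kx'=F$, $F'=-\mu x$, for which the
point $F+\ii K\theta x$ rotates with angular speed $\theta$. The extra term
$F_a/2$ is chosen so that the bounds of Lemma~\ref{lem:step} agree with a
rotation to second order. It also produces the shift $(d-1)/2$ in
Theorem~\ref{thm:asymptotic}.

\begin{lemma}\label{lem:phase}
There are constants $\theta_0,C>0$, depending only on $d$, such that if
$\theta\le\theta_0$, then for $a$, $\ell$, and $b$ as in Lemma~\ref{lem:step},
\[
 \varphi_b\le\varphi_a+\ell\theta+C\theta^3 .
\]
\end{lemma}

\begin{proof}
Put $h:=\ell\theta$. By \eqref{eq:flux} and~\eqref{eq:mass},
\[
 F_a-F_b\le K\theta^2\left(\ell x_a+\frac{\ell(\ell+K)}{2K}F_a\right)
 =hY_a+\frac{h^2}2F_a .
\]
By \eqref{eq:rise2} and~\eqref{eq:decay},
\begin{align*}
 Y_b-Y_a
 &=K\theta\left(x_b-x_a-\frac{F_a-F_b}2\right)\\
 &\le K\theta\left(\frac{\ell}{K}F_a-\frac{\ell^2}{2K}\,\mu x_a\right)
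 =hF_a-\frac{h^2}2Y_a+\frac{K\theta h^2}4F_a .
\end{align*}
These two inequalities say that $F_b\ge\operatorname{Re}\zeta$ and
$Y_b\le\operatorname{Im}\zeta$, where
\[
 \zeta:=\left(1+\ii h-\frac{h^2}2\right)z_a+\ii\,\frac{K\theta h^2}4F_a .
\]
As $Y_b>0$ and $F_b\ge0$, it follows that $\arg\zeta\in(0,\pi)$ and
\[
 \cot(\arg\zeta)=\frac{\operatorname{Re}\zeta}{\operatorname{Im}\zeta}
 \le\frac{F_b}{\operatorname{Im}\zeta}\le\frac{F_b}{Y_b}=\cot\varphi_b .
\]
Thus $\varphi_b\le\arg\zeta$. Finally, $F_a\le|z_a|$ and $h\le m\theta$ give
$\zeta=z_ae^{\ii h}\bigl(1+O_d(\theta^3)\bigr)$. For small $\theta$ we have
$0<\varphi_a+h<3\pi/4$, and so $\arg\zeta=\varphi_a+h+O_d(\theta^3)$.
\end{proof}

The steps may start at any index. This freedom lets one inequality serve for
both theorems.

\begin{corollary}\label{cor:key}
If $\theta\le\theta_0$, then for every $0\le a<n$,
\begin{equation}\label{eq:key}
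 \frac{\pi}{2\theta}\le n+\frac K2+\left(\frac{Kx_a}{F_a}-a\right)+Cn\theta^2 .
\end{equation}
\end{corollary}

\begin{proof}
Starting from $a$, repeatedly replace the current index $j<n$ by $j+\ell(q_j)$.
By Lemma~\ref{lem:step} we never pass $n$, so we reach $n$ in at most $n$
steps, whose lengths add up to $n-a$. Lemma~\ref{lem:phase} gives
\[
 \frac\pi2=\varphi_n\le\varphi_a+(n-a)\theta+Cn\theta^3 .
\]
Now use $\varphi_a\le\tan\varphi_a=K\theta(x_a/F_a+1/2)$ and divide by
$\theta$.
\end{proof}

\section{Proofs of the main results}\label{sec:finish}
Put $L:=n+K/2$ and $\omega:=\pi/(2L)$. We first show that extremal graphs have
$\theta\le\omega(1+O_d(n^{-2}))$. Theorem~\ref{thm:asymptotic} then follows
from~\eqref{eq:key} with $a=0$, and Theorem~\ref{thm:degrees} follows
from~\eqref{eq:key} at indices between $1$ and $d+2$.

\subsection{An upper bound on \texorpdfstring{$d-\rho(n,d)$}{d - rho(n,d)}}

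\begin{lemma}\label{lem:construction}
For all large $n$, some $G_n\in\mathcal G(n,d)$ satisfies
$d-\lambda_1(G_n)\le K\omega^2\bigl(1+O_d(n^{-2})\bigr)$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in\{0,1\}$ be such that $n-\varepsilon$ is odd. Since $m$ is
even, we can write $n=\varepsilon+Nm+s$ with $N\ge1$, $s$ odd, and
$d+2\le s\le2d+1$. Define a graph $H$ on $\mathbb Z_s$ by joining each $j$ to
$j\pm1,\ldots,j\pm K/2$ and adding the matching
$\{j,j+\frac{s-1}2\}$, $1\le j\le\frac{s-1}2$. The matching edges are new
because $\frac{s-1}2>K/2$. So $H$ is connected, its vertex $u_N:=0$ has degree
$d-1$, and its other vertices have degree $d$.

For $0\le j<N$, let $B_j$ be a copy of $K_m$ with one edge $u_jw_j$ removed.
To obtain $G_n$, take the disjoint union of $B_0,\ldots,B_{N-1},H$, add the
edges $w_ju_{j+1}$ for $0\le j<N$, and attach a new leaf to $u_0$ if
$\varepsilon=1$. Then $G_n\in\mathcal G(n,d)$. In $G_n^+$, the vertex $v_0$ has
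one edge to $u_0$ if $\varepsilon=0$, and $K$ edges to the leaf if
$\varepsilon=1$. It has no other edges.

Put $c_j:=\varepsilon+d+jm$, and give each vertex $v$ of $G_n^+$ a position
$\tau(v)\in[0,L]$ as follows:
\[
\begin{array}{c|cccccc}
 v & v_0 & \text{the leaf} & u_j & B_j-\{u_j,w_j\} & w_j & H\\ \hline
 \tau(v) & 0 & 1 & c_j-1 & c_j & c_j+1 & c_N-1=L-s+K/2
\end{array}
\]
Every edge joins two vertices in equal or consecutive positions. Two
consecutive positions are either at distance $1$ and joined by $K$ edges, or at
distance $K$ and joined by one edge.

Let $f(t):=\sin\omega t$ and $y_v:=f(\tau(v))$, so that $y_{v_0}=0$. By the
Cauchy--Schwarz inequality, $(f(t')-f(t))^2\le(t'-t)\int_t^{t'}(f')^2$ for
$t<t'$. Regarding $y$ as a vector on $V(G_n)$, we therefore have
\begin{equation}\label{eq:energy}
 y^{\trans}\bigl(dI-A(G_n)\bigr)y=\sum_{uv\in E(G_n^+)}(y_u-y_v)^2
 \le K\int_0^L(f')^2=\frac{K\omega^2L}2 .
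\end{equation}

To estimate the norm, put $g:=f^2$. Since $|g''|\le2\omega^2$, Taylor's formula
at $c_j$ gives
\[
 \sum_{v\in V(B_j)}y_v^2=g(c_j-1)+Kg(c_j)+g(c_j+1)
 =\int_{c_j-m/2}^{c_j+m/2}g+O_d(\omega^2),
\]
as the sum and the integral both equal $mg(c_j)+O_d(\omega^2)$. These $N$
intervals tile $[\varepsilon+K/2,\,L-s]$. On $[0,\varepsilon+K/2]$, which
contains the position of the leaf, we have $g=O_d(\omega^2)$. On $[L-s,L]$,
which contains the position of the $s$ vertices of $H$, we have
$g=1-O_d(\omega^2)$. Consequently,
\begin{equation}\label{eq:norm}
 \|y\|_2^2=\int_0^Lg+O_d(n\omega^2)=\frac L2\bigl(1+O_d(n^{-2})\bigr).
\end{equation}
By the Rayleigh principle, $d-\lambda_1(G_n)$ is at most the quotient
of~\eqref{eq:energy} by~\eqref{eq:norm}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:asymptotic}}]
Let $n$ be large and let $G\in\mathcal G(n,d)$ be extremal, so that
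$K\theta^2=d-\rho(n,d)$. Lemma~\ref{lem:construction} gives
$\theta\le\omega(1+O_d(n^{-2}))$. Hence $\theta=O_d(n^{-1})$ and
\begin{equation}\label{eq:upper}
 \frac{\pi}{2\theta}\ge L-O_d(n^{-1}).
\end{equation}
Corollary~\ref{cor:key} with $a=0$ gives $\pi/(2\theta)\le L+O_d(n^{-1})$.
Thus $\pi/(2\theta)=L(1+O_d(n^{-2}))$, and
\[
 d-\rho(n,d)=K\theta^2=\frac{K\pi^2}{4L^2}+O_d(n^{-4}).
\]
The second form of the expansion follows from
$L^{-2}=n^{-2}-Kn^{-3}+O_d(n^{-4})$.
\end{proof}

\subsection{The degree sequence}
For an extremal graph, \eqref{eq:key} is almost an equality at $a=0$. The first
steps can therefore lose almost nothing, and this determines the first cuts.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:degrees}}]
Let $n$ be large and let $G\in\mathcal G(n,d)$ be extremal. Comparing
\eqref{eq:key} with~\eqref{eq:upper}, we obtain
\begin{equation}\label{eq:growth}
 \frac{Kx_b}{F_b}\ge b-O_d(n^{-1})\qquad(0\le b<n).
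\end{equation}

We claim that \emph{if $a\in\{0,1\}$ and $Kx_a\le a$, then $q_a\in\{1,K\}$.}
Put $b:=a+\ell(q_a)\le d+2$. By \eqref{eq:rise} and $F_a\le1$,
\[
 Kx_b\le a+Kr(q_a)\le b .
\]
So \eqref{eq:flux} gives $F_b\ge1-b\mu x_b=1-O_d(n^{-2})$, and
\eqref{eq:growth} then gives $Kx_b\ge b-O_d(n^{-1})$. It follows that
$Kr(q_a)\ge\ell(q_a)-O_d(n^{-1})$. For large $n$, the claim now follows
from~\eqref{eq:gap}.

Since $x_0=0$, the claim applies with $a=0$. Hence
\[
 q_0=\sum_{v\in V(G)}\bigl(d-d_G(v)\bigr)=nd-2|E(G)|
\]
is $1$ or $K$. As $d$ is odd, $q_0$ has the parity of $n$, and $K$ is even.

If $n$ is odd, then $q_0=1$, and the degree sequence is $(d,\ldots,d,d-1)$.

If $n$ is even, then $q_0=K$. Now \eqref{eq:rise} with $a=0$ gives $Kx_1\le1$,
so the claim yields $q_1\in\{1,K\}$. Counting the edges that leave
$\{v_0,v_1\}$, we find
\[
 q_1=K-\bigl(d-d_G(v_1)\bigr)+d_G(v_1)=2d_G(v_1)-1 .
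\]
This number is odd, so $q_1=1$ and $d_G(v_1)=1$. The vertex $v_1$ thus
contributes $K$ to the sum $q_0=K$, and every other vertex has degree $d$. The
degree sequence is $(d,\ldots,d,1)$.
\end{proof}

\end{document}
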